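\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\bi}{{\bf i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Slice-complete hyperk\"ahler metrics]{Slice-complete hyperk\"ahler
metrics and a series of square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Geiges and Gonzalo that the
homogeneous Gibbons--Hawking ansatz produces slice-complete hyperk\"ahler
metrics. An explicit series takes the place of their Blaschke product, and
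one application of Cauchy's estimate takes the place of their study of
paths in a hyperbolic tessellation. The resulting metrics are non-flat and
come in an infinite-dimensional family.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give an elementary construction of
$4$-dimensional hyperk\"ahler metrics that admit homotheties and are
complete transversely to them.

Geiges and Gonzalo proved in \cite[Theorem~10]{gego09} that the
hyperk\"ahler metric induced by a taut contact sphere on a closed
$3$-manifold is flat. In \cite{gego10} they showed that this rigidity is
lost when the $3$-manifold is only required to be complete. Their examples
come from a pair of holomorphic maps $(\Phi,\psi)$ on the unit disc, where
$\Phi$ is the universal covering of the thrice-punctured sphere. The proof
of completeness has two main parts. First, a case analysis in a
tessellation by ideal triangles confines the end of any escaping path of
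finite spherical length to a horodisc-like region. Secondly, after a uniform
bound on the size of these regions, an existence theorem of Belna, Carroll
and Piranian \cite{bcp83} supplies a Blaschke product with a prescribed
limit inside each of them, and $\psi$ is made from this product. We know of
no other proof in the literature.

Both parts can be dispensed with. We take
\[ \psi(z)=\bi\,\Bigl(\sum_{n=1}^{\infty}
   \frac{2^{-n}}{\sqrt{1-\overline{\zeta}_nz}}\Bigr)^{-1}, \]
where the $\zeta_n$ run through the fixed points of the non-trivial deck
transformations of~$\Phi$. This function tends to zero at each $\zeta_n$
with no restriction on the manner of approach. It is therefore enough to
know that an escaping path of finite spherical length \emph{accumulates} at
some~$\zeta_n$, and this follows from Cauchy's estimate. Apart from the
existence of~$\Phi$, only the rudiments of complex analysis are used.

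The ansatz, the choice of $\Phi$, and the idea of keeping $\psi$ in a sector
so that $\log\im\psi$ controls lengths are all taken from~\cite{gego10}. The
two substitutes have classical origins. Obtaining boundary zeros from the
reciprocal of a function with large real part is a device going back to
Fatou~\cite{fato06}, and Lemma~\ref{lem:path} adapts the usual proof that a
puncture gives rise to a parabolic deck transformation. Our contribution is
the observation that these two suffice.

To keep the note self-contained, we verify the ansatz in
Section~\ref{section:GH} and compute the metric on the slice in
Section~\ref{section:canonical}. The existence theorem,
\cite[Theorem~4]{gego10}, is proved in Section~\ref{section:example}. The
last two sections are not needed for that proof. They recover the two
complements to it in~\cite{gego10}: the examples form an
infinite-dimensional family (Section~\ref{section:many}), and they are not
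flat (Section~\ref{section:non-flat}).

\section{The homogeneous Gibbons--Hawking ansatz}
\label{section:GH}
The terminology and the formul\ae\ of this section and the next are those
of \cite[Sections 2 and~3]{gego10}, which build on~\cite{giha78}. Write $\D$
for the open unit disc and $\Hy$ for the upper half-plane. The unit sphere
$S^2\subset\R^3$ carries its round metric $g_{S^2}$ and its standard
orientation. We identify it with $\C\cup\{\infty\}$ by an
orientation-preserving conformal map.

\begin{defn}
{\bf Holomorphic data} on $\D$ consist of a local biholomorphism
$\Phi\co\D\to S^2$ and a holomorphic function $\psi\co\D\to\Hy$.
\end{defn}

Given such data, write $-1/\psi=a+\bi b$, so that $b>0$ and
$\im\psi=b/(a^2+b^2)$. Let $\omega$ be the pull-back under $\Phi$ of the area
form of~$S^2$, and choose a $1$-form $\xi$ on $\D$ with $d\xi=b\,\omega$. On
$M=\D\times\R_t$ put
\[ \rho=e^t\im\psi,\qquad x=(x_1,x_2,x_3)=\rho\,\Phi,\qquad
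   V=\frac{b}{\rho},\qquad \eta=a\,\frac{d\rho}{\rho}+\xi. \]
Then $x\co M\to\R^3$ is a local diffeomorphism, and it pulls the Euclidean
metric back to $|dx|^2=d\rho^2+\rho^2\,\Phi^*g_{S^2}$. On
$W=M\times S^1_\theta$ define
\begin{equation}
\label{eqn:GH}
g=V^{-1}(d\theta+\eta)^2+V\,|dx|^2,\qquad
\Omega_i=(d\theta+\eta)\wedge dx_i+V\,dx_j\wedge dx_k,
\end{equation}
with $(i,j,k)$ any cyclic permutation of $(1,2,3)$.

\begin{lem}
\label{lem:GH}
The metric $g$ is hyperk\"ahler, with K\"ahler forms~$\Omega_i$. The vector
field $\partial_\theta$ preserves $g$ and is Hamiltonian for
each~$\Omega_i$. Moreover, $L_{\partial_t}g=g$ and
$L_{\partial_t}\Omega_i=\Omega_i$.
\end{lem}

\begin{proof}
Let $*$ be the Hodge star of $|dx|^2$, for the orientation given by~$x$. We
have $*d\rho=\rho^2\omega$ and, by the Cauchy--Riemann equations,
$*db=d\rho\wedge da$. Hence
\[ *dV=\rho^{-1}d\rho\wedge da-b\,\omega=-d\eta, \]
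and so $d\Omega_i=(d\eta+*dV)\wedge dx_i=0$. In the orthonormal coframe
$e_0=V^{-1/2}(d\theta+\eta)$, $e_i=V^{1/2}dx_i$ we have
$\Omega_i=e_0\wedge e_i+e_j\wedge e_k$. The $\Omega_i$ are thus the
fundamental forms of three orthogonal almost complex structures that obey the
quaternion relations. Such a triple is hyperk\"ahler when its three forms are
closed \cite[Lemma~6.8]{hitc87}.

Nothing in (\ref{eqn:GH}) depends on $\theta$, and
$\Omega_i(\partial_\theta,\cdot)=dx_i$. Translation by $s$ in the
$t$-direction multiplies $x$, $V$, $\eta$ by $e^s$, $e^{-s}$, $1$,
respectively, so it multiplies $g$ and $\Omega_i$ by~$e^s$.
\end{proof}

\section{The canonical slice}
\label{section:canonical}

\begin{defn}
The hypersurface $S=\{g(\partial_t,\partial_t)=1\}$ in $W$ is called the
{\bf canonical slice}. If $g$ restricts to a complete metric on~$S$, one says
that $g$ is {\bf slice-complete}.
\end{defn}

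\begin{lem}
\label{lem:slice}
If the metric
\begin{equation}
\label{eqn:gD}
g_\D=\frac{1}{|\psi|^2}\,
\bigl[(d\im\psi)^2+(\im\psi)^2\,\Phi^*g_{S^2}\bigr]
\end{equation}
on $\D$ is complete, then $g$ is slice-complete.
\end{lem}

\begin{proof}
From $\eta(\partial_t)=a$ and $\partial_tx=x$ we get
\[ g(\partial_t,\partial_t)=V^{-1}a^2+V\rho^2=\rho\,(a^2+b^2)/b=e^t. \]
So $S=\{t=0\}\cong\D\times S^1$. There $\rho=\im\psi$ and $V=|\psi|^{-2}$,
and $g$ restricts to $|\psi|^2(d\theta+\eta)^2+g_\D$. The projection
$S\to(\D,g_\D)$ is therefore a proper map that does not increase distances.
If $g_\D$ is complete, it follows that closed bounded subsets of $S$ are
compact.
\end{proof}

\section{A slice-complete example}
\label{section:example}

\begin{thm}[Geiges--Gonzalo]
\label{thm:example}
For suitable holomorphic data $(\Phi,\psi)$ on~$\D$, the metric $g_\D$ in
(\ref{eqn:gD}) is complete. Consequently, (\ref{eqn:GH}) is a slice-complete
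hyperk\"ahler metric on $\D\times\R_t\times S^1_\theta$.
\end{thm}

Let $\Phi\co\D\to\C\setminus\{0,1\}=S^2\setminus\{0,1,\infty\}$ be a
holomorphic covering map, as in the classical proof of Picard's theorem; see
\cite[\S27]{fors81}. Its deck transformations are countably many M\"obius
transformations, and each one other than the identity has at most two fixed
points. So we can choose a sequence $(\zeta_n)_{n\geq1}$ in $\partial\D$ that
contains every boundary point fixed by a non-trivial deck transformation.

\begin{lem}
\label{lem:path}
Let $\gamma\co[0,\infty)\to\D$ be a path such that, as $s\to\infty$, we have
$|\gamma(s)|\to1$ and $\Phi(\gamma(s))$ converges in~$S^2$. Then $\gamma$
accumulates at some~$\zeta_n$.
\end{lem}

\begin{proof}
The limit of $\Phi\circ\gamma$ is one of the punctures. Otherwise it would
have an evenly covered neighbourhood, an end of $\gamma$ would lie in a
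single sheet, and $\gamma$ would converge in~$\D$. Since $1-\Phi$ and $1/\Phi$
are coverings with the same deck transformations as~$\Phi$, we may take the
limit to be~$0$. After discarding an initial piece of $\gamma$ we can then
write $\Phi(\gamma(s))=e^{w(s)}$, where $w(s)$ is a path in the half-plane
$L=\{\re w<0\}$ with $\re w(s)\to-\infty$.

Lift $\exp\co L\to\C\setminus\{0,1\}$ to the holomorphic map $f\co L\to\D$ with
$f(w(0))=\gamma(0)$. By the uniqueness of lifts, $f(w(s))=\gamma(s)$ for
all~$s$, and $f(w+2\pi\bi)=T(f(w))$ for a deck transformation~$T$. This $T$ is
not the identity, because a circle about $0$ is not contractible in
$\C\setminus\{0,1\}$. As $|f|<1$, Cauchy's estimate gives
$|f'(w)|\leq1/|\re w|$. Integrating from $w(s)$ to $w(s)+2\pi\bi$ we find
\[ |T(\gamma(s))-\gamma(s)|\leq\frac{2\pi}{|\re w(s)|}\longrightarrow0. \]
Thus any point of $\partial\D$ at which $\gamma$ accumulates is fixed by~$T$.
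\end{proof}

Now set
\[ F(z)=\sum_{n=1}^{\infty}2^{-n}\,(1-\overline{\zeta}_nz)^{-1/2},\qquad
   \psi=\bi/F, \]
using the principal branch of the square root. The $n$th term has modulus at
most $2^{-n}(1-|z|)^{-1/2}$, so $F$ is holomorphic on~$\D$. Since
$\re(1-\overline{\zeta}_nz)>0$, every term lies in the sector
\[ Q=\{w\in\C\co|\im w|<\re w\}. \]
Hence $F$ and $1/F$ take values in~$Q$, and $\re F$ is at least the real part
of any single term. In other words,
\begin{equation}
\label{eqn:F}
\im\psi>\frac{|\psi|}{\sqrt2}\qquad\text{and}\qquad
\frac{1}{|\psi(z)|}\geq\re F(z)\geq\frac{2^{-n}}{\sqrt{2\,|z-\zeta_n|}}
\quad\text{for all }n.
\end{equation}
In particular, $(\Phi,\psi)$ are holomorphic data.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The first inequality in (\ref{eqn:F}) gives
\[ 2\,g_\D\geq(d\log\im\psi)^2+\Phi^*g_{S^2}. \]
If $g_\D$ were incomplete, there would be a path $\gamma\co[0,\infty)\to\D$ of
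finite length with $|\gamma(s)|\to1$. By the first summand, $\log\im\psi$ is
bounded along~$\gamma$, so $|\psi|$ is bounded away from zero there. By the
second, $\Phi\circ\gamma$ has finite length and hence converges in~$S^2$.
Lemma~\ref{lem:path} shows that $\gamma$ comes arbitrarily close to
some~$\zeta_n$. But $\psi(z)\to0$ as $z\to\zeta_n$ by~(\ref{eqn:F}), a
contradiction. So $g_\D$ is complete, and Lemmas \ref{lem:GH}
and~\ref{lem:slice} give the second assertion.
\end{proof}

\section{An infinite-dimensional family}
\label{section:many}
Let $B$ be the open ball of radius $1/2$ about zero in the Banach space of
bounded holomorphic functions on $\D$ that vanish at the origin. For $h\in B$
the function $1+h$ takes values in~$Q$, so (\ref{eqn:F}) still holds when $F$
is replaced by $F_h=F+1+h$. The data $(\Phi,\bi/F_h)$ therefore yield a
slice-complete hyperk\"ahler metric~$g_h$. In \cite[Section~5]{gego10} the
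passage from a family of data to a family of isometry classes is made by
counting degrees of freedom. As there, we read off the data from the map~$x$,
and we obtain the following precise statement.

\begin{prop}
\label{prop:many}
For each $h\in B$ there are at most countably many $k\in B$ with $g_k$
isometric to~$g_h$.
\end{prop}

\begin{proof}
Use $(z,\rho)$ as coordinates on~$M$. Then $x=\rho\,\Phi(z)$ is the same map
for all~$h$, and $V_h=\rho^{-1}\re F_h$. Let $\mathcal{C}$ be the set of
continuous maps $\sigma\co\D\to\D$ with $\Phi\circ\sigma=R\circ\Phi$ for some
$R\in\mathrm{O}(3)$ that permutes the punctures. There are finitely many
such~$R$, and $\sigma$ is determined by $R$ and $\sigma(0)$, so $\mathcal{C}$
is countable.

Consider first an isometry $(W,g_k)\to(W,g_h)$ that sends $\partial_\theta$ to
$\pm\partial_\theta$. It descends to a diffeomorphism $I$ of~$M$. Since
$1/V=g(\partial_\theta,\partial_\theta)$ and the quotient metric on $M$ is
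$V|dx|^2$, we have $V_h\circ I=V_k$, and $I$ preserves $|dx|^2$. Hence
$x\circ I=R\circ x$ for a Euclidean motion~$R$. This motion preserves the
complement of $x(M)$, which consists of the three rays from the origin through
the punctures. So $R$ fixes the origin and permutes the punctures. It follows
that $I(z,\rho)=(\sigma(z),\rho)$ with $\sigma\in\mathcal{C}$, and that
$\re F_k=\re F_h\circ\sigma$. As $k(0)=0$, this equation determines $k$ from
$h$ and~$\sigma$.

It remains to reduce an arbitrary isometry to this case. The isometries of
$g_h$ form a Lie transformation group \cite[Theorem~VI.3.4]{kono63}, and we
claim that the rotations in $\theta$ are a maximal torus in it. By the
preceding paragraph, a torus containing them acts on $M$ with countable
orbits, hence trivially. Its Killing fields are thus of the form
$u\,\partial_\theta$, and the Killing equation forces $du=0$. This proves the
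claim, which applies equally to~$g_k$.

Any two maximal tori of a Lie group are conjugate. Indeed, this holds for
compact groups, and all compact subgroups of a connected Lie group are
conjugate into a single one \cite[Theorem~XV.3.1]{hoch65}. So an isometry
from $g_k$ to $g_h$ can be composed with an isometry of $g_h$ so as to match
the two circle groups. It then sends $\partial_\theta$ to
$\pm\partial_\theta$.
\end{proof}

\section{Non-flatness}
\label{section:non-flat}
It is shown in \cite[Section~6]{gego10}, with the help of a developing map,
that a complete canonical slice in a flat manifold has to be compact. Here
we deduce this from the Bonnet--Myers theorem.

\begin{prop}
A slice-complete metric of the form (\ref{eqn:GH}) is not flat on any
non-empty open subset of~$W$.
\end{prop}

\begin{proof}
Changing $\xi$ by an exact form does not affect the isometry class of~$g$. So
we may take $\xi$, and with it~$g$, to be real analytic. If $g$ is flat on an
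open set, it is then flat everywhere. Suppose that this is the case.

Put $Y=\partial_t$ and $A=\nabla Y$. The flow of $Y$ preserves the
Levi-Civita connection, which is flat, so $\nabla A=0$. In particular, the
operator norm $\|A\|$ is constant. The equation $L_Yg=g$ says that
$g(AX,X)=|X|^2/2$, whence $|AX|\geq|X|/2$. For $u=g(Y,Y)/2$ we obtain
\[ du(X)=g(AX,Y),\qquad
   \operatorname{Hess}u\,(X,X)=|AX|^2\geq|X|^2/4. \]
On the level set $S=\{u=1/2\}$ we have $0<|du|\leq\|A\|$, so all principal
curvatures of $S$ are at least $1/(4\|A\|)$. By the Gau\ss\ equation, the
sectional curvature of $S$ has a positive lower bound. Being complete, $S$ is
compact by the Bonnet--Myers theorem. This contradicts
$S\cong\D\times S^1$.
\end{proof}

\end{document}
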